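\documentclass[a4paper,11pt]{article}
\usepackage{amsmath,amssymb,booktabs,geometry,hyperref}
\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Proposition}{Proposition}[section]
\newtheorem{Lemma}{Lemma}[section]
\newcommand{\bpf}{\noindent{\bf Proof:\ \ }}
\newcommand{\epf}{\mbox{}\hfill $\Box$\par\medskip}

\begin{document}
\title{\bf Li\'enard systems with a bounded number of sign changes of the restoring force have polynomially many uniformly hyperbolic limit cycles}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
This paper studies Li\'enard systems $x'=y-F(x)$, $y'=-g(x)$, where $F$ and $g$ are piecewise polynomial and possibly discontinuous, and $g$ changes sign a bounded number of times. We prove that the number of crossing limit cycles whose characteristic exponent is at least $\delta$ in absolute value is bounded by a polynomial in the number of zones, the degree and $\log(1/\delta)$. Nothing is assumed about the coefficients, or about the period or position of the cycles. In particular, the polynomial bound proposed by Smale for classical Li\'enard systems of degree $d$ holds for all the limit cycles with exponent at least $e^{-d}$ in absolute value.
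\end{abstract}

\section{Introduction and statement of the main results}
Many oscillators of circuit theory, mechanics and neuroscience are modelled by planar systems that are linear or polynomial in each of several parallel strips. For these systems, the analogue of Hilbert's 16th problem asks how the number of limit cycles depends on the number of strips and on the degree.

We consider the Li\'enard system
\begin{equation}\label{LS}
x'=y-F(x),\qquad y'=-g(x).
\end{equation}
The $x$-axis is divided by $n\ge0$ points $a_1<\dots<a_n$. On each of the $n+1$ intervals, $F$ and $g$ are polynomials of degree at most $d\ge1$, and $g\not\equiv0$. Both functions may jump at the $a_i$. A periodic orbit is \emph{crossing} if $y-F(a_i-)$ and $y-F(a_i+)$ have the same nonzero sign wherever it meets a line $x=a_i$. Below, limit cycles are crossing limit cycles.

The case $n=d=1$ contains the canonical form of the piecewise linear (PWL) systems with two zones. Carmona, Fern\'andez-S\'anchez and Novaes \cite{CFN} bounded their number of limit cycles by eight. Chen and Liu \cite{ChenLiu} obtained the sharp bound two for two nodes, and Xu and Yu \cite{XuYu} have now obtained the sharp bound three in general.

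Much less is known when $n$ or $d$ is large, even for $g(x)=x$. For PWL functions $F$, Tonnelier \cite{Ton} conjectured specific linear bounds. They were disproved in \cite{CCJL,CJLL}, where upper bounds of the form $2^{O(n^2)}$ were also found. For polynomial $F$, the conjecture of Lins, de Melo and Pugh \cite{LMP} fails as well \cite{DPR,DH}, and Smale \cite{Smale} asked for a bound $d^q$. The existence of some bound depending only on $d$ follows from the recent preprint \cite{OAI}. The explicit estimates of Ilyashenko and Panov \cite{IP} and of Kolutsky \cite{Kol} depend on the size of the coefficients. Table \ref{table} collects these bounds.

\begin{table}[!htbp]
\centering
\begin{tabular}{lcc}
\toprule
 & lower bound & upper bound\\
\midrule
two linear zones \cite{XuYu} & $3$ & $3$\\
$g=x$, $F$ PWL with $n\ge2$ corners \cite{CCJL} & $3n-4$ & $2^{28(n+1)^2}$\\
$g=x$, $F$ PWL with $n$ jumps \cite{CJLL} & $4n-2$ & $2^{224(n+1)^2}$\\
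$g=x$, $\deg F=d\ge6$ \cite{DH,OAI} & $d-2$ & finite\\
\bottomrule
\end{tabular}
\caption{Bounds for the maximum number of limit cycles.}\label{table}
\end{table}

Our aim is to show that only extremely weak cycles can be responsible for growth faster than a power. The \emph{characteristic exponent} $\chi$ of a limit cycle is the logarithm of the derivative of its Poincar\'e map. For continuous $F$ it equals $-\oint F'(x)\,dt$. We call the cycle \emph{$\delta$-hyperbolic} if $|\chi|\ge\delta$. The main result is the following.

\begin{Theorem}\label{main}
There is an absolute constant $C$ with the following property. Put $N=(n+1)(d+1)$, and suppose that $g$ changes sign at most $k$ times. Then, for every $0<\delta\le1$, system \eqref{LS} has at most
$$\big(N+\log(1/\delta)\big)^{C\log(k+2)}$$
$\delta$-hyperbolic limit cycles.
\end{Theorem}

The inequality $|\chi|\ge\delta$ is the only condition on the cycles. The coefficients and the widths of the strips are arbitrary. The cycles may be canards, may have arbitrarily long periods, and may pass arbitrarily close to equilibria, to sliding segments or to infinity.

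\begin{Theorem}\label{cor}
There is an absolute constant $q$ such that the following statements hold.
\begin{description}
\item $(i)$ The system $x'=y-F(x)$, $y'=-x$, with $F$ a polynomial of degree $d\ge2$, has at most $d^q$ limit cycles with $|\chi|\ge e^{-d}$.
\item $(ii)$ The same system, with $F$ a PWL function having $n\ge2$ corners or jumps, has at most $n^q$ limit cycles with $|\chi|\ge e^{-n}$.
\item $(iii)$ The bound in $(ii)$ holds for every continuous planar PWL system with $n\ge2$ parallel switching lines and a unique equilibrium.
\end{description}
Moreover, the sum of $\min\{1,|\chi|\}$ over all limit cycles is at most $d^q$ in case $(i)$ and at most $n^q$ in cases $(ii)$ and $(iii)$.
\end{Theorem}

The main difficulty is that the Poincar\'e map composes many nearly exponential and nearly logarithmic maps, which can cancel to any depth. We use logarithmic charts as in \cite{Ily}, in the spirit of the preparation theorem of \cite{LR}. We also use the Koebe and cross-ratio estimates of one-dimensional dynamics \cite{dMvS}, and Jensen's formula as in \cite{IP}. The bound is polynomial because the equation of the orbits is a reverse Loewner equation (see \cite{Law}) on each interval where $g\ge0$. This allows us to treat such an interval in one step.

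The paper is organized as follows. Section \ref{s2} develops a calculus of approximate changes of coordinate. Section \ref{s3} proves Theorems \ref{main} and \ref{cor} from a description of the transition maps, and Section \ref{s4} proves that description. Section \ref{s5} discusses what remains open.

\section{Preliminaries}\label{s2}
Throughout the paper we put
$$\Lambda=C_0\big(N^3+\log(1/\delta)\big),\qquad \eta=e^{-\Lambda}.$$
The letter $C$ denotes absolute constants, which may change from line to line and never depend on $C_0$. Every error $\varepsilon$ that occurs below is at most $C^{N^3}\Lambda^C\eta$. We fix the absolute constant $C_0$ so large that this quantity is at most $\delta/4$. A quantity is \emph{small} if it is $O(\Lambda^C\eta)$.

\subsection{Coordinates and ladders}
A \emph{coordinate} on a compact interval $J$ is a $C^1$ function with nowhere vanishing derivative. To \emph{cut} $J$ is to divide it into closed subintervals, called pieces. We write $\ell(u)$ for the length of the range of $u$ on the piece under discussion. A real function on a compact interval $I$ is \emph{mild} if it extends to an injective holomorphic function on the concentric disc of radius $4|I|$. For two coordinates we write
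\begin{align*}
u\sim_\varepsilon v&\quad\text{if the oscillation of }\log|dv/du|\text{ is at most }\varepsilon,\\
u\approx_\varepsilon v&\quad\text{if }v\sim_\varepsilon M(u)\text{ for a function }M\text{ that is mild on the range of }u.
\end{align*}
Both relations pass to subintervals. The first is symmetric, and it is transitive with the errors added. Koebe's distortion and one-quarter theorems give two facts about the second.
\begin{description}
\item (K1) If $u\approx_\varepsilon v$, then $u\sim_C v$. Moreover, $u\sim_{\varepsilon+C\eta}v$ on every subinterval of relative length at most $\eta$ in $u$ or in $v$.
\item (K2) After a cut into $C$ pieces, $\approx$ is symmetric and transitive, with the errors multiplied by $C$.
\end{description}
For (K2), note that inverses and compositions of mild functions are mild on subintervals of a fixed relative length. Also, suppose that $\log|b'|$ has oscillation at most $\varepsilon$, and let $A$ be the affine map that agrees with $b$ at the endpoints. Then $|b-A|\le C\varepsilon\ell(b)$, so $M\circ b\sim_{C\varepsilon}M\circ A$ for mild $M$. We use (K2) without further mention.

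A \emph{ladder} of length $r\ge0$ and error $\varepsilon$ is a sequence of coordinates $(t_0,\dots,t_r)$ with
$$t_{j-1}\sim_\varepsilon e^{t_j},\qquad j=1,\dots,r.$$
We call $t_0$ its \emph{top}, $t_r$ its \emph{foot} and $t_1,\dots,t_r$ its \emph{rungs}. Two coordinates are \emph{$(h,\varepsilon)$-linked} if they are the tops of two ladders of length at most $h$ and error $\varepsilon$ whose feet are related by $\approx_\varepsilon$. We always have $1\le h\le CN^3$.

\begin{Lemma}\label{step}
Let $w\sim_\varepsilon e^t$. There is a number $c\notin w(J)$ such that $t-\log|w-c|$ has oscillation at most $\varepsilon$ and $t\sim_{2\varepsilon}\log|w-c|$.

If in addition $w=e^s$, then $J$ can be cut into three pieces, possibly empty, such that $s\sim_{2\varepsilon+C\eta}t$ on one of them and $\min\{\ell(s),\ell(t)\}\le2\Lambda$ on the other two.
\end{Lemma}
\bpf
Write $e^t=b(w)$. Extend $b$ to a $C^1$ function on $\mathbb R$ that is affine on both sides of $w(J)$, and let $c$ be its zero. Then $b(w)/(w-c)$ is an average of $b'$. Hence its logarithm has oscillation at most $\varepsilon$, and $dt/d\log|w-c|=(w-c)b'/b$ lies in $[e^{-\varepsilon},e^\varepsilon]$.

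For the second statement, take the pieces $e^s\ge|c|/\eta$, $\eta|c|\le e^s\le|c|/\eta$ and $e^s\le\eta|c|$. On them we have, respectively, $s\sim_{2\varepsilon+C\eta}t$, $\ell(s)\le2\Lambda$ and $\ell(t)\le C\eta$.
\epf

The \emph{hyperbolic metric} of an interval $(a,b)$ is $\big(\frac1{t-a}+\frac1{b-t}\big)dt$. In the next three lemmas the given ladders have length at most $h$ and error $\varepsilon$, and the relations obtained have error $C^h(\varepsilon+\eta)$.

\begin{Lemma}\label{foot}
Let $(t_0,\dots,t_r)$ be a ladder on $J$. Let $J'\subset J$ be an interval such that $t_j(J')$ has hyperbolic length at most $C\Lambda$ in $t_j(J)$. Then $J'$ can be cut into $C\Lambda$ pieces on which $t_j\approx t_r$.
\end{Lemma}
\bpf
Repeated use of Lemma \ref{step} gives $t_r\sim T(t_j)$, where $T$ is a composition of maps $\log|\cdot-c|$. Each of these maps extends injectively from its half-line to the plane slit along the opposite half-line, and it sends non-real points to non-real points. So $T$ is holomorphic and injective on $(\mathbb C\setminus\mathbb R)\cup\operatorname{int}t_j(J)$. It is therefore mild on every interval of hyperbolic length at most $1/10$.
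\epf

\begin{Lemma}\label{pass}
Let $(t_0,\dots,t_r)$ be a ladder and let $w\approx_\varepsilon t_0$. Then $J$ can be cut into $C\Lambda$ pieces, on each of which $w\sim t_0$ or $w\approx t_r$.
\end{Lemma}
\bpf
Apply (K1) to the two end intervals of relative $t_0$-length $\eta$. The remaining interval has hyperbolic length at most $2\Lambda$, so Lemma \ref{foot} applies to it.
\epf

We shall twice use the following operation, called \emph{trimming}. Cut $J$ at all the points where a rung $t_j$ is at distance $\eta$ from an endpoint of $t_j(J)$. On each piece, either $\ell(t_j)\le\eta$, or $t_j$ stays at distance at least $\eta$ from those endpoints. In the first case $e^{t_j}\sim_\eta t_j$, and we delete this rung. The result is a ladder of error $h(\varepsilon+\eta)$ whose foot is related by $\sim$ to the old foot. By Lemma \ref{foot}, and because $\exp$ is mild on intervals of length $1/2$, every remaining rung $t$ has the following property.
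\begin{description}
\item (T) Every subinterval with $\ell(t)\le C\Lambda$ can be cut into $C\Lambda$ pieces on which $e^t\approx t_r$.
\end{description}

\begin{Lemma}\label{compare}
Let two ladders have the same top, and let $f$ and $f'$ be their feet. Then $J$ can be cut into $\Lambda^C$ pieces such that on each piece, after possibly exchanging $f$ and $f'$, the coordinate $f'$ is the top of a ladder of length at most $h$ whose foot is related by $\approx$ to $f$.
\end{Lemma}
\bpf
Trim both ladders and fix a piece. The first remaining rungs $t$ and $t'$ satisfy $e^t\sim e^{t'}$, so Lemma \ref{step} applies. On the one piece where it gives $t\sim t'$, we repeat the argument with the next two rungs, and so on. This produces $O(h)$ pieces. Up to exchanging the ladders, the process stops on each piece for one of two reasons.

The second ladder may be exhausted. Then $f'\sim v$, where $v$ is an entry of the first ladder. Otherwise a rung $t'$ of the second ladder satisfies $\ell(t')\le2\Lambda$ and $e^{t'}\sim v$, where again $v$ is an entry of the first ladder. Then (T) gives $f'\approx v$ on $C\Lambda$ pieces. In both cases we finish by applying Lemma \ref{pass} to $f'$ and to the part of the first ladder that starts at $v$.
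\epf

\subsection{Compositions and fixed points}
\begin{Proposition}\label{trans}
If $u,v$ are $(h,\varepsilon)$-linked and $v,w$ are $(h,\varepsilon)$-linked, then $J$ can be cut into $\Lambda^C$ pieces on which $u,w$ are $(2h,C^h(\varepsilon+\eta))$-linked.
\end{Proposition}
\bpf
Let $a\approx f$ be the feet for $u,v$, and let $f'\approx b$ be the feet for $v,w$. By Lemma \ref{compare} and symmetry, we may assume that $f'$ is the top of a ladder $\mathcal T$ whose foot is related by $\approx$ to $f$, and hence to $a$. By Lemma \ref{pass}, on each of $C\Lambda$ pieces we have $b\approx a$ or $b\sim f'$. In the first case there is nothing more to prove. In the second case we append $\mathcal T$ to the ladder of $w$.
\epf

\begin{Proposition}\label{fixed}
Let $\Pi$ be a $C^1$ function on $J$ with $\Pi'>0$. Suppose that the identity and $\Pi$ are $(h,\varepsilon)$-linked, with $C^h(\varepsilon+\eta)\le\delta/4$. Then $\Pi$ has at most $\Lambda^C$ fixed points at which $|\log\Pi'|\ge\delta$.
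\end{Proposition}
\bpf
Step 1. Suppose that $w\approx_{\delta/4}w\circ\Pi$ on an interval, for some coordinate $w$. Let $m\ge2$ of the fixed points to be counted lie in this interval, and let $I$ be its $w$-range. The function $\log\big(d(w\circ\Pi)/dw\big)$ is within $\delta/4$ of $\psi=\log|M'|+\mathrm{const}$, where $M$ is mild on $I$. Thus $|\psi|\ge3\delta/4$ at each of the $m$ points. By the mean value theorem, $|\psi|\le\delta/4$ somewhere between any two of them. Hence $\psi^2-\delta^2/4$ has at least $m-1$ zeros in $I$. By Koebe's theorem, the holomorphic extension of $\psi$ is bounded by $C$ on the concentric disc of radius $3|I|$. Jensen's formula on the disc of radius $2|I|$ about one of the $m$ points gives $m\le C\log(2/\delta)$. It therefore suffices to cover the fixed points by $\Lambda^C$ such intervals.

Step 2. After any cut we may shrink each piece to the convex hull of its fixed points, which makes it invariant under $\Pi$. In particular, we assume that $\Pi(J)=J$. Compose the ladder of $\Pi$ with $\Pi^{-1}$. We then have two ladders whose top is the identity and whose feet satisfy $f\approx f'\circ\Pi$. Apply Lemma \ref{compare}, and replace $\Pi$ by $\Pi^{-1}$ on the pieces where $f$ and $f'$ are exchanged. On each of $\Lambda^C$ invariant pieces we obtain a ladder
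$$(w=t_0,t_1,\dots,t_r)\qquad\text{with}\qquad t_r\approx w\circ\Pi .$$

Step 3. Trim this ladder, and let $J'$ be one of the resulting pieces, shrunk so as to be invariant. If no rung remains, Step 1 applies. Otherwise let $t$ be the first remaining rung. Take two fixed points whose $t$-values are at distance at least $8$ from the endpoints of $t(J')$, and let $\Delta$ be the distance between these two values. For a coordinate $v$, let $\rho_v$ be the hyperbolic distance between the two points in $v(J')$.

Since $\rho_v$ is the logarithm of a cross-ratio, it changes by at most $2\varepsilon$ under $\sim_\varepsilon$. Also $\rho_w=\rho_{w\circ\Pi}$, because all four points involved are fixed. If a coordinate $s$ has range $[a,b]$, the hyperbolic metric for $e^s$ is
$$\tfrac12\Big(\coth\frac{s-a}2+\coth\frac{b-s}2\Big)ds\ \ge\ \max\Big\{1,\ \frac1{s-a}+\frac1{b-s}\Big\}ds .$$
Thus $\rho_{e^t}\ge\Delta$, and $\rho_s\le\rho_{e^s}$ for every rung $s$. Consequently
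$$\Delta\le\rho_w+C=\rho_{w\circ\Pi}+C\le\rho_{t_r}+C\le\rho_t+C\le\Delta/4+C .$$
So $\Delta\le C$, and all the fixed points in $J'$ lie in three intervals with $\ell(t)\le C$. By (T), these intervals can be cut into $C\Lambda$ pieces on which $w\sim e^t\approx t_r\approx w\circ\Pi$. Step 1 completes the proof.
\epf

\subsection{Polynomials and tame pairs}
The next lemma is an elementary version of the usual decomposition into discs and annuli; compare \cite{BN}. Fix a large absolute constant $K$. Given finitely many nonzero real polynomials, we call an interval $I$ a \emph{window} if each of them has the form $\mathrm{const}\cdot(1+E)$, with $|E|\le1/K$, on the concentric disc of radius $K|I|$.

\begin{Lemma}\label{poly}
Let the sum of the degrees be at most $D$, where $1\le D\le\Lambda^C$. Any compact interval can be cut into $CD$ \emph{cells} with the following properties.
\begin{description}
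\item $(i)$ Each cell has a real \emph{base point} $x_0$, not in its interior, such that $\xi=|x-x_0|$ is at most the distance from $x$ to every complex root.
\item $(ii)$ Each cell consists of at most $D+1$ intervals $\xi_1\le\xi\le\xi_2$, called \emph{annuli}, and of a remainder whose logarithmic length $\int d\xi/\xi$ is at most $\Lambda^C$. On an annulus, each polynomial equals $c\,\xi^j(1+E)$, with $j\ge0$ an integer and $|E|\le\eta(\xi_1/\xi+\xi/\xi_2)$.
\item $(iii)$ Any subinterval of a cell of logarithmic length at most $\Lambda^C$ can be cut into $\Lambda^C$ windows.
\end{description}
\end{Lemma}
\bpf
Let $x_0$ be the real part of a root for which $|x-x_0|$ is least, or $x_0=0$ if there is no root. Cut at these real parts and at the midpoints between consecutive ones. This gives $(i)$.

Put $\theta=\eta/(4D)$. For each root $z$, put the set $\theta|z-x_0|<\xi<|z-x_0|/\theta$ in the remainder. On a complementary interval, each factor $x-z$ equals $x-x_0$ or $x_0-z$ with relative error at most $\theta\max\{\xi_1/\xi,\xi/\xi_2\}$. This gives $(ii)$.

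Finally, all the logarithmic derivatives are at most $2D/\xi$ within distance $\xi/2$ of $x$. So intervals of length $\xi/(CDK^2)$ are windows, which gives $(iii)$.
\epf

A pair of coordinates is \emph{tame} if $J$ can be cut into $\Lambda^C$ pieces on which the two are $(C,\Lambda^C\eta)$-linked. By Proposition \ref{trans}, tameness is transitive, provided that transitivity is used a bounded number of times.

\begin{Lemma}\label{tame}
A pair of coordinates $u,v$ is tame in each of the following cases.
\begin{description}
\item $(i)$ $dv/du$ is a rational function of $u$ of degree at most $\Lambda^C$.
\item $(ii)$ $\log|dv/du|$, as a function of $u$, extends holomorphically to the concentric disc of radius $4\ell(u)$, with oscillation at most $\eta^{-C}$ there.
\end{description}
\end{Lemma}
\bpf
A holomorphic function on a disc is injective if its derivative takes values in an open half-plane bounded by a line through $0$. We use this to check mildness.

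$(i)$ Apply Lemma \ref{poly} to the numerator and the denominator. On a window, $v$ is a mild function of $u$. On an annulus, $|dv/du|=c\,\xi^je^{O(\eta)}$ with $j\in\mathbb Z$. If $j=0$, then $u\sim v$. Otherwise $t=\log\xi$ is a coordinate, $u\sim e^t$, and either $v\sim t$ or $v\sim e^{(j+1)t}$.

$(ii)$ Normalize $\ell(u)=1$. At the cost of an error $\eta$, replace $\log|dv/du|$ by its Taylor polynomial $\psi$ of degree $C\Lambda$. Then $|\psi'|\le\eta^{-C}$. We may assume that $\psi'\not\equiv0$, and we apply Lemma \ref{poly} to $\psi'$. On the part of a cell where $\xi\le\eta^{C+1}$ we have $u\sim_\eta v$. The rest has logarithmic length at most $C\Lambda$, and we cut it into windows.

On a window $I$, write $\psi'=a(1+E)$, with $a>0$ after a reflection. If $a|I|\le1$, a primitive of $e^\psi$ is mild on each tenth of $I$. If $a|I|>1$, let $u_*$ lie at distance $K|I|/2$ to the left of the centre of $I$, and put $V(u)=\int_{u_*}^ue^\psi$. Let $u$ belong to the disc of radius $4|I|$. Along the segment from $u_*$ to $u$, the real part of $\psi$ increases at a rate of at least $a/2$. Hence
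$$aV(u)=e^{\psi(u)}-e^{\psi(u_*)}-a\int_{u_*}^uE\,e^\psi=e^{\psi(u)}\big(1+O(1/K)\big).$$
So $t=\log V$ has derivative $a(1+O(1/K))$ on this disc, and it is mild. Since $v\sim e^t$, the coordinates $u$ and $v$ are linked.
\epf

\section{The number of $\delta$-hyperbolic limit cycles of system \eqref{LS}}\label{s3}
Put $u=|y-F(x)|$. Along an arc on which $x'\ne0$ we have
\begin{equation}\label{E}
\frac{du}{dx}=-\varphi(x)-\frac{g(x)}u,
\end{equation}
where $\varphi=F'$ if $x'>0$ and $\varphi=-F'$ if $x'<0$. At the points $a_i$, the value of $u$ changes by a constant. The reflection $x\mapsto-x$ turns an equation \eqref{E} with $g\le0$ into one with $g\ge0$, so we study the case $g\ge0$.

A \emph{family} on an interval $[a,b]$ consists of the solutions whose initial values $u=u(a)$ fill a compact subinterval of $(0,\infty)$. We require that either all of them reach $b$ with a positive value $\bar u$, or all of them vanish at points $X\in(a,b)$ with $g(X)>0$. We call $\bar u$, respectively $X$, the \emph{final coordinate}.

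The pair $u,\bar u$ is \emph{elementary} on a piece of a family if
$$\frac{d\bar u}{du}=\frac{R(u)}{\bar R(\bar u)}\,e^{\text{small}} .$$
Here each of $R$ and $\bar R$ is a positive constant times a product of at most three factors $|\cdot-c|^\alpha$, with $c\in\mathbb C$ and $|\alpha|\le d$. The exponents $\alpha$ are rational, with a common denominator at most $d+1$.

\begin{Theorem}\label{local}
Let $\varphi$ and $g\not\equiv0$ be polynomials of degree at most $d$. Consider a cell given by Lemma \ref{poly} for $g$ and $\varphi$ (omit $\varphi$ if it is zero), and suppose that $g\ge0$ on it. For any $\sigma>0$, the part $\xi\ge\sigma$ of the cell can be cut into $Cd$ intervals called \emph{long} and $\Lambda^C$ intervals called \emph{short}, such that every family on any one of them has the following properties.
\begin{description}
\item $(i)$ The initial and final coordinates form a tame pair.
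\item $(ii)$ If the final coordinate is $\bar u$, the family can be cut into $\Lambda^C$ pieces such that $u,\bar u$ is elementary either on the whole piece, or on each of its subintervals of relative $\bar u$-length $\eta^C$. For a short interval one can take $R(u)=\mathrm{const}\cdot u$ and $\bar R(\bar u)=\bar u$.
\end{description}
The constants do not depend on $\sigma$.
\end{Theorem}

The proof is postponed to Section \ref{s4}. The omitted intervals $\xi\le\sigma$ are called \emph{gaps}. We shall choose $\sigma$ so that no orbit under consideration turns in a gap, and so that $u\sim_\eta\bar u$ across every gap. Thus a gap satisfies $(i)$ and is elementary with constant $R$ and $\bar R$.

A \emph{block} is an interval on which $g\ge0$, formed by consecutive long intervals, short intervals and gaps $I_1,\dots,I_m$. It may contain any number of the points $a_i$. We have $m\le\Lambda^C$, and at most $CN^2$ of the $I_i$ are long. Composing the $m$ transitions by Proposition \ref{trans} would give too many pieces. In the next theorem, the numbers of cuts made for the different $I_i$ are added instead of multiplied.

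\begin{Theorem}\label{block}
Consider a family on a block that crosses $I_1,\dots,I_{m-1}$ and restricts to a family on $I_m$. It can be cut into $\Lambda^C$ pieces on which its initial and final coordinates are $(CN^2,C^{N^2}\Lambda^C\eta)$-linked.
\end{Theorem}
\bpf
Let $u_i$ be the initial value on $I_i$. The values of $u_i$ whose solutions stay positive until they have entered $I_m$ form a half-line $(p_i,\infty)$, with $p_m=0$. Put
$$s_i=\log(u_i-p_i).$$
For complex solutions of \eqref{E} we have $(\operatorname{Im}u)'=g\operatorname{Im}u/|u|^2$. So non-real solutions exist on the whole block and stay non-real. By uniqueness, the map $u_i\mapsto u_m$ is holomorphic and injective on $\mathbb C\setminus(-\infty,p_i]$. In particular,
\begin{equation}\label{tail}
u_i\approx_0u_m\quad\text{on every piece with }\ell(s_i)\le1/10 .
\end{equation}
Furthermore, $du_{i+1}/du_i=\exp\int_{I_i}g/u^2\,dx$ decreases as $u_i$ increases. Thus $u_{i+1}-p_{i+1}$ is positive, increasing and concave on $(p_i,\infty)$, and therefore
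\begin{equation}\label{slope}
0<\frac{ds_{i+1}}{ds_i}\le1 .
\end{equation}

We claim that, for each $i<m$, the family can be cut into $\Lambda^C$ pieces, on each of which one of the following holds with small error:
$$(a)\ \ \ell(s_{i+1})\le\Lambda^C;\qquad (b)\ \ s_i\sim s_{i+1};\qquad (c)\ \ s_i\sim e^{\beta s_{i+1}}\text{ with }\beta\ne0 .$$
We also claim that $(c)$ is needed only if $I_i$ is long.

Start from the pieces of Theorem \ref{local} $(ii)$. If a piece is not elementary, cut off its lowest subinterval of relative $\bar u$-length $\eta^C$. That subinterval is elementary, and $(a)$ holds on the rest. So consider an elementary piece. In the variable $s=s_i$ or $s=s_{i+1}$, each factor of $R$ or $\bar R$ has the form $|e^s-c|^\alpha$. Outside an $s$-interval of length $2\Lambda$, it equals a constant or $e^{\alpha s}$, up to a small relative error. On the exceptional intervals $(a)$ holds, by \eqref{slope}. On each of the other pieces,
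$$e^{\beta s_{i+1}}\,ds_{i+1}=\mathrm{const}\cdot e^{\text{small}}\,e^{\alpha s_i}\,ds_i ,$$
where each of $\alpha$ and $\beta$ is zero or has modulus at least $1/(d+1)$. If $I_i$ is not long, then $\alpha,\beta\in\{1,2\}$. There are four cases.
\begin{itemize}
\item If $\alpha=\beta=0$, then $(b)$ holds.
\item If $\alpha=0\ne\beta$, then $(c)$ holds.
\item If $\alpha\ne0=\beta$, then \eqref{slope} gives $\ell(s_{i+1})\le C/|\alpha|$, so $(a)$ holds.
\item If $\alpha\beta\ne0$, then $e^{\alpha s_i}\sim e^{\beta s_{i+1}}$. Lemma \ref{step} and \eqref{slope} give three pieces, each satisfying $(a)$ or $(b)$.
\end{itemize}
This proves both claims.

Make these cuts for all $i$ simultaneously, which gives $\Lambda^C$ pieces. On one of them, let $j$ be the least $i$ for which $(a)$ holds, or $j=m$ if there is none. We have $u_1\sim_0e^{s_1}$. Continuing with the relations $(b)$ and $(c)$ for $i<j$, we obtain a ladder with top $u_1$, length at most $CN^2$ and small error, whose foot is related by $\sim$ to $s_j$. Since $u_j\sim_0e^{s_j}$, the coordinates $u_1$ and $u_j$ are linked.

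If $j<m$, the pair $u_j,u_{j+1}$ is tame by Theorem \ref{local} $(i)$, and the pair $u_{j+1},u_m$ is tame by $(a)$ and \eqref{tail}. Finally, $u_m$ and the final coordinate form a tame pair. At most three applications of Proposition \ref{trans} finish the proof.
\epf

\noindent{\bf Proof of Theorem \ref{main}:\ \ }
It suffices to bound the size of an arbitrary finite set of $\delta$-hyperbolic limit cycles. On a vertical line other than a switching line, $x'$ changes sign only once. The consecutive transversal intersections of a Jordan curve with a line have opposite directions. Hence every cycle consists of an upper and a lower graph over an interval $[X_-,X_+]$, and $g(X_-)<0<g(X_+)$.

Take a compact interval that contains all these intervals $[X_-,X_+]$. Cut it at the $a_i$, and then into cells. A given abscissa is a turning point of at most one cycle, so we may discard the cycles that turn at a base point. Next choose $\sigma$ so small that no remaining cycle turns in a gap, and that $\int|g|/u^2\,dx\le\eta$ across every gap along every remaining cycle. Apply Theorem \ref{local} to all the cells, after a reflection where $g\le0$. The partition constructed in Section \ref{s4} is the same for $\varphi$ and $-\varphi$. Discard also the cycles that turn at a point of this partition. In total, at most $\Lambda^C$ cycles have been discarded.

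Group the other cycles according to the two intervals of the partition that contain $X_-$ and $X_+$. There are at most $\Lambda^C$ groups. The cycles in a group are nested, and they all cross a vertical line at which $g$ changes sign. Let $J$ be the upper segment of this line between the innermost and the outermost cycle. By comparison of solutions of \eqref{E}, all the orbits starting on $J$ cross the same intervals, turn in the same two intervals and return to $J$. They also satisfy the above estimate in the gaps.

Thus the Poincar\'e map $\Pi:J\to J$ is a composition of translations and of at most $2k+2$ maps, each of which is a block transition or the inverse of one. Apply Theorem \ref{block} to each of them. Then compose them in pairs by Proposition \ref{trans}, in $\lceil\log_2(2k+2)\rceil$ rounds. Each round multiplies the number of pieces by at most $\Lambda^C$ and doubles the bound on the lengths of the ladders. We may assume that $k\le N$. So we obtain $\Lambda^{C\log(k+2)}$ pieces, on which the identity and $\Pi$ are $(CN^3,C^{N^3}\Lambda^C\eta)$-linked.

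By Proposition \ref{fixed}, each piece meets at most $\Lambda^C$ of our cycles. Since $C_0$ is absolute and $N\ge2$, the number $\Lambda$ is at most a fixed power of $N+\log(1/\delta)$. The theorem follows.
\epf

\noindent{\bf Proof of Theorem \ref{cor}:\ \ }
Statements $(i)$ and $(ii)$ are instances of Theorem \ref{main} with $k=1$. In $(iii)$, take the switching lines to be vertical. By continuity, the system has the form
$$x'=P(x)+ay,\qquad y'=Q(x)+by,$$
where $P$ and $Q$ are PWL. If $a=0$, there is no periodic orbit. Otherwise the variables $x$ and $ay-bx$ satisfy \eqref{LS} with $F=-P-bx$ and $g=bP-aQ$. The zeros of $g$ correspond to the equilibria, so $k\le1$.

In all three cases,
$$\sum\min\{1,|\chi|\}\le\int_0^1\big(N+\log(1/\delta)\big)^C\,d\delta,$$
and the right-hand side is at most a fixed power of $N$.
\epf

\section{Proof of Theorem \ref{local}}\label{s4}
In this section a prime denotes $d/dx$, and $\sim$ always has small error. For differentials, $R\,du\sim S\,dv$ means that their primitives are related by $\sim$.

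\subsection{Preliminaries for the proof of Theorem \ref{local}}
On the cell we have $|\varphi'/\varphi|\le d/\xi$ (if $\varphi\not\equiv0$) and $|g'/g|\le d/\xi$. We measure the damping by
$$\Gamma=\varphi^2\xi/g .$$
On an annulus, $\Gamma=c\,\xi^m(1+O(\eta))$ with $m\in\mathbb Z$. If $m=0$, the \emph{core} of the annulus is the set of points at logarithmic distance at least $C_1\log(2+c)$ from both of its ends. Here $C_1$ is a large absolute constant. We cut each core at $\xi=\sqrt{\xi_1\xi_2}$ and call the resulting intervals \emph{linear}.

Outside the cores, we cut where $\Gamma$ crosses the values $\eta^{\pm4}$. The intervals with $\Gamma\le\eta^4$ are called \emph{weak}, and those with $\Gamma\ge\eta^{-4}$ are called \emph{strong}. If $\varphi\equiv0$, the whole cell is weak. The linear, weak and strong intervals are the long ones, and there are at most $Cd$ of them.

Consider separately the remainder in Lemma \ref{poly} $(ii)$, the annuli with $m\ne0$, and the margins of the cores. This gives
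\begin{equation}\label{sum}
\int_{\rm weak}\Gamma^{1/2}\,\frac{d\xi}\xi\le\Lambda^C\eta^2,\qquad
\int_{\rm strong}\Gamma^{-1/2}\,\frac{d\xi}\xi\le\Lambda^C\eta^2 .
\end{equation}
It also shows that the complement of the long intervals has logarithmic length at most $\Lambda^C$. We cut this complement into windows of length at most $\xi$. These windows are the short intervals.

We need a bound for the time spent in an interval. For $U>0$, the function $\min\{u,U\}$ has derivative $-\varphi-g/u$ where $u<U$. Hence $\int g/u\le U+\int|\varphi|+U^{-1}\int g$. Take $U^2=\int g$. On an interval of logarithmic length at most $1/d$, the functions $\varphi$ and $g$ vary by bounded factors, and so
\begin{equation}\label{time}
\int\sqrt{g/\xi}\ \frac{dx}u\le C\big(1+\max\Gamma^{1/2}\big).
\end{equation}

Let $\nu(x)$ be the derivative of a solution with respect to its initial value. Let $u_1$ be any other nonvanishing solution, which may be negative or complex. Then
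\begin{equation}\label{var}
(\log\nu)'=\frac g{u^2},\qquad(\log u\nu)'=-\frac\varphi u,\qquad
(\log|u-u_1|)'=\operatorname{Re}\frac g{uu_1}.
\end{equation}
Differentiating the equation $u^2/2=0$ at a turning point shows that $u\nu\to g(X)\,dX/du(a)$ as $x\to X$.

We shall compare solutions with one or two reference solutions. If a family contains a reference solution, we cut out a piece around it so small that $u\sim_\eta\bar u$ there by continuity. Hence we may assume that it contains none.

\subsection{The long intervals}
\noindent\emph{Weak intervals.} We have $|\varphi|=\Gamma^{1/2}\sqrt{g/\xi}$. So \eqref{sum} and \eqref{time} show that $\int|\varphi|/u\,dx$ is small. By \eqref{var}, either $u\,du\sim\bar u\,d\bar u$ or $u\,du\sim g(X)\,dX$. This gives $(ii)$, and Lemma \ref{tame} $(i)$ gives $(i)$.

\medskip
\noindent\emph{Linear intervals.} Here $\varphi=c_1\xi^j(1+E_1)$ and $g=c_2\xi^{2j+1}(1+E_2)$, with $c=c_1^2/c_2$. Put
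$$z=\sqrt{\frac{c_2}{j+1}}\ \xi^{j+1},\qquad \kappa=\frac{c_1}{\sqrt{c_2(j+1)}},\qquad \varsigma=\frac{d\xi}{dx}=\pm1,\qquad A=2+c .$$
The variables $v=u/z$ and $\tau=\log z$ satisfy
$$\frac{dv}{d\tau}=-v-\varsigma\kappa(1+E_1)-\frac{\varsigma(1+E_2)}v .$$
Let $v_1,v_2$ be the roots of $v^2+\varsigma\kappa v+\varsigma$. They may be complex or equal. They satisfy $|v_i|^{\pm1}\le CA$ and
\begin{equation}\label{roots}
\kappa+1/v_1+1/v_2=0 .
\end{equation}
Let $r\ge0$ be the $\tau$-distance from the end of our interval that is nearer to the boundary of the annulus, and put $\mu=1/(j+1)$. Then $|E_i|\le2\eta A^{-C_1}e^{-\mu r}$.

We construct a solution close to each $v_i$. The difference $\zeta=v-v_i$ satisfies
$$\frac{d\zeta}{dr}=\lambda\zeta+O\big(A^C(|\zeta|^2+|E_1|+|E_2|)\big),$$
where $\lambda\in\mathbb C$ is constant. The $\zeta$-derivative of the last term is $O\big(A^C(|\zeta|+|E_2|)\big)$. If $\operatorname{Re}\lambda\le-\mu/2$, we impose $\zeta=0$ at $r=0$ and use the norm $\sup e^{\mu r/4}|\zeta|$. Otherwise we impose $\zeta=0$ at the other end and use the norm $\sup e^{\mu r}|\zeta|$. In both cases the operator given by variation of constants has norm at most $4/\mu$. For large $C_1$, the contraction principle gives a solution with
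$$|\zeta|\le Cd\,\eta A^{C-C_1}e^{-\mu r/4}.$$
Let $u_1,u_2$ be the corresponding solutions of \eqref{E}. They are both real or are complex conjugates. By \eqref{var},
$$\Big(\log\frac{u\nu}{|u-u_1||u-u_2|}\Big)'=-\frac1u\Big(\varphi+\frac g{u_1}+\frac g{u_2}\Big).$$
For a linear system the right-hand side vanishes, and this is the inverse integrating factor used in \cite{CF}. In our case, \eqref{roots} bounds the expression in parentheses on the right by $\Lambda^C\eta A^{C-C_1}e^{-\mu r/4}\sqrt{g/\xi}$. Note that $\mu r$ is the logarithmic distance in $\xi$. So, for large $C_1$, summing \eqref{time} shows that the right-hand side has a small integral.

Put $R(u)=u/\big(|u-u_1(a)||u-u_2(a)|\big)$, and define $\bar R$ in the same way at $b$. We obtain $R\,du\sim\bar R\,d\bar u$. For turning solutions we obtain $R\,du\sim g\,dX/|u_1u_2|\sim dX/\xi(X)$. This proves $(ii)$, and Lemma \ref{tame} $(i)$ proves $(i)$.

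\medskip
\noindent\emph{Strong intervals.} Let $S=-g/\varphi$, so that $|S'/S|\le2d/\xi$. The ratio $p=u/S$ satisfies
$$p'=\frac\Gamma\xi\,\frac{p-1}p-p\,\frac{S'}S .$$
Since $|\Gamma'/\Gamma|\le Cd/\xi$, the region $|p-1|\le8d/\Gamma$ is invariant for decreasing $x$. Hence the solution $u_1$ with $u_1(b)=S(b)$ satisfies
$$u_1=S\big(1+O(d/\Gamma)\big),\qquad B:=u_1'/u_1=O(d/\xi).$$
This solution is negative if $\varphi>0$. Put $w=u_1/u$ and $\Omega=g/u_1^2=(1+O(\eta))\Gamma/\xi$. From \eqref{E} and \eqref{var} we get
\begin{equation}\label{w}
\Big(\log\frac{u\nu}{|u-u_1|}\Big)'=Bw,\qquad w'=w(1-w)(B-\Omega w).
\end{equation}

By \eqref{sum}, the set $|w|\le\Gamma^{-1/2}$ makes a small contribution to $\int|Bw|\,dx$. Outside this set,
$$w'=(1+O(\eta))\,\Omega w^2(w-1).$$
On the boundary of the set, $w'/w$ has a fixed sign along a given solution, and its modulus is much larger than $|\Gamma'/\Gamma|$. So the solution crosses this boundary at most once. On the arc outside the set, $w$ is monotone and
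$$|B|\,dx\le\frac{Cd}\Gamma\,\frac{|dw|}{w^2|w-1|},\qquad \frac1\Gamma\le\min\{\eta^4,\eta^2|w|\}.$$
It follows that the next three integrals are small:
$$\int_{w\notin[1/2,2]}|Bw|\,dx,\qquad \int_{w\in[1/2,2]}|B(w-1)|\,dx,\qquad \int_{w\in[\eta,1/2]\cup[2,\infty)}|B|\,dx .$$
The set $w\ge1/2$ is an initial arc of the solution. Let $Y$ be its final abscissa, with $Y=a$ if the arc is empty. Then
\begin{equation}\label{Y}
\int Bw\,dx=\log\frac{u_1(Y)}{u_1(a)}+\text{small}.
\end{equation}
If the solution reaches $b$ with $w(b)\ge\eta$, we may replace $Y$ by $b$ in \eqref{Y}.

Put $R(u)=u/|u-u_1(a)|$ and $\bar R(\bar u)=\bar u/|\bar u-u_1(b)|$. Consider first a family that turns. If $u_1<0$, then $Y=a$, and \eqref{w} and \eqref{Y} give $R\,du\sim|\varphi(X)|\,dX$. If $u_1>0$, then $w>1$ and $Y=X$, and they give $R\,du\sim(\varphi^2/g)(X)\,dX$. In both cases Lemma \ref{tame} $(i)$ proves $(i)$.

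Now consider a family that reaches $b$, and cut it where $w(a)=1/2$ and where $w(b)=\eta$. If $w(a)\le1/2$ or $w(b)\ge\eta$, then $R\,du\sim\bar R\,d\bar u$, and both assertions follow.

On the remaining piece, $Y$ is the coordinate defined by $u(Y)=2u_1(Y)$. Differentiating this equation gives
$$\nu(Y)\,|du|=|u'-2u_1'|\,|dY|=\tfrac12(1+O(\eta))\,|\varphi(Y)|\,|dY| .$$
Moreover, $\bar R=1+O(\eta)$. Integrating \eqref{w} over $[a,Y]$ and over $[Y,b]$, we find
$$R\,du\sim(\varphi^2/g)(Y)\,dY,\qquad d\bar u\sim|\varphi(Y)|\,dY .$$
This proves $(i)$. It also shows that $d\bar u/du$ equals $\mathrm{const}\cdot R(u)\,|S(Y)|$ up to a small relative error.

To prove $(ii)$, cut the range of $Y$ into $\Lambda^C$ windows and subintervals of annuli. On a window, $\log|S|$ has oscillation $O(\eta)$ on subintervals of relative $\bar u$-length $\eta$, so these subintervals are elementary. On an annulus, let $j$ and $l$ be the exponents of $\varphi$ and $g$. Then $\bar u\sim\xi(Y)^{j+1}$. By Lemma \ref{step}, there is a number $c$ such that $|S(Y)|=\mathrm{const}\cdot|\bar u-c|^{(l-j)/(j+1)}$ up to a small relative error. So this piece is elementary.

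\subsection{The short intervals}
After an affine change of $x$ and a rescaling of $u$, the equation becomes
$$u'=-\gamma\varphi(x)-\frac{g(x)}u,\qquad 0\le x\le1 .$$
Here $|\gamma|\le C\eta^{-2}$, and $|\varphi-1|,|g-1|\le1/K$ for $|x-1/2|<K$.

We first prove $(ii)$. By \eqref{var}, the function $L=\log\frac{u\,du}{\bar u\,d\bar u}$ equals $\gamma\int_0^1\varphi/u\,dx$. It is small if $\bar u\ge\eta^{-4}$. In addition,
$$\Big|\frac{dL}{d\bar u}\Big|\le2|\gamma|\int_0^1\frac g{u^2}\exp\Big(-\int_x^1\frac g{u^2}\Big)dx\le2|\gamma| .$$
So on the piece $\bar u\le\eta^{-4}$, the oscillation of $L$ is small on subintervals of relative length $\eta^8$. This proves $(ii)$.

We prove $(i)$ in three steps. Put $G=1+|\gamma|$.

Step 1. Suppose that $u(0)\ge10G$. If $u(0)\ge10G/\eta$, then $u\sim\bar u$. Cut the remaining range into $C\Lambda$ intervals, each with ratio of endpoints at most $1.1$. Complex initial values in the corresponding discs give solutions with $|u|\ge2G$. So $\log(d\bar u/du)=\int g/u^2\,dx$ is holomorphic and bounded there, and Lemma \ref{tame} $(ii)$ applies. From now on $u(0)\le10G$, and hence $u\le12G$.

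Step 2. Let $\Sigma\subset[0,CG]$ be a segment on which $|\gamma u+1|\ge\frac13(1+|\gamma|u)$. Along $\Sigma$ we use $u$ as the independent variable:
$$\frac{dx}{du}=H(x,u)=-\frac u{\gamma\varphi(x)u+g(x)} .$$
For $|x-1/2|\le K/2$, both $|H|$ and $|H_x|$ are at most $C\min\{u,1/|\gamma|\}$. The integral of this bound over $\Sigma$ is at most $C$. So, for large $K$, solutions that start at a bounded distance from $[0,1]$ can be continued along all of $\Sigma$, beyond the window if necessary.

Fix $u_*\in\Sigma$. Let $Y$ be the abscissa at which the solution through $(x_1,u_0)$ reaches the level $u_*$, where $x_1\in\{0,1\}$ and $u_0\in\Sigma$. Then
$$\frac{dY}{du_0}=-H(x_1,u_0)\exp\int_{u_0}^{u_*}H_x\,du .$$
The same bounds hold for complex initial values within $u_0/10$ of $u_0$. Hence Lemma \ref{tame} $(ii)$ applies on $C\Lambda$ pieces covering the range $u_0\ge\eta^4$. For $u_0\le\eta^4$, the formula gives $dY\sim u_0\,du_0$. So the pair $u_0,Y$ is tame. Likewise, the abscissas at two fixed levels of $\Sigma$ form a tame pair, because the logarithm $\int H_x\,du$ of the derivative is holomorphic and bounded on discs of radius $1$.

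If $\gamma\ge-1/100$, take $\Sigma=[0,12G]$ and $u_*=0$. Both $u$ and $\bar u$ form tame pairs with $Y$, and $X=Y$ for turning solutions. This proves $(i)$ in this case.

Step 3. Let $\gamma<-1/100$ and put $p=|\gamma|u$, so that $p'=\gamma^2(\varphi-g/p)$. The strip $1/2\le p\le2$ is invariant for decreasing $x$. Step 2 applies below the strip with the level $p_*=1/2$, and above it with the level $p_*=2$. Cut the family according to whether each end of a solution lies below, in or above the strip.

If the solutions start outside the strip, they stay outside, and Step 2 shows that both end coordinates form tame pairs with $Y$. Otherwise they either remain in the strip, or leave it through a level $p_*$ at an abscissa $Y\in[0,1]$. In the latter case, Step 2 shows that $Y$ and the final coordinate form a tame pair. It remains to treat the dependence of $p(0)$ on $p(1)$ in the former case, and on $Y$ in the latter. We have
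\begin{align*}
\frac{dp(0)}{dp(1)}&=\exp\Big(-\gamma^2\int_0^1\frac g{p^2}\,dx\Big),\\
\frac{dp(0)}{dY}&=-\gamma^2\Big(\varphi(Y)-\frac{g(Y)}{p_*}\Big)\exp\Big(-\gamma^2\int_0^Y\frac g{p^2}\,dx\Big).
\end{align*}
To extend these expressions to complex data, integrate along $x=Y(1-r)$, $0\le r\le1$, taking $Y=1$ in the former case. The equation becomes
$$\frac{dp}{dr}=\gamma^2Y\Big(\frac gp-\varphi\Big).$$
After a real change of time, this differs from $dp/dr=1/p-1$ by $O(|\arg Y|+1/K)$. For that equation, the segment $[1/2,2]$ is forward invariant and lies in the basin of the hyperbolic sink $p=1$. Hence, for large $K$, there is an absolute constant $\theta>0$ with the following property. If $|\arg Y|\le\theta$, $|Y|\le2$, and the initial value is within $\theta$ of $[1/2,2]$, then $p$ stays within $1/4$ of $[1/2,2]$.

For such data, both derivatives have holomorphic logarithms of oscillation at most $C\eta^{-4}$. So Lemma \ref{tame} $(ii)$ applies on $C$ pieces in the former case, and on $C\Lambda$ pieces covering $Y\ge\eta^6$ in the latter. For $Y\le\eta^6$, the second formula gives $p(0)\sim Y$ directly. This completes the proof of Theorem \ref{local}.
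\epf

\section{Discussion}\label{s5}
We have shown that, for bounded $k$, the $\delta$-hyperbolic limit cycles of system \eqref{LS} obey a polynomial bound that is uniform in all the coefficients. In particular, if the hyperbolic cycles are listed by decreasing $|\chi|$, the $j$-th one satisfies $|\chi_j|\le\exp(-j^{1/C})$ for $j\ge N^C$, where $C$ depends only on $k$.

This does not solve Smale's problem in full. Theorem \ref{main} does not count non-hyperbolic cycles, and its bound tends to infinity as $\delta\to0$. It does locate the difficulty: in a sequence of classical Li\'enard systems with superpolynomially many limit cycles, all but polynomially many of them must have $|\chi|<e^{-d}$.

We have not computed the constant $q$, and the value supplied by the proof is large. Two questions remain. Is the number of limit cycles with $|\chi|\ge1$ nearly linear in $N$ when $g(x)=x$? Can the factor $\log(k+2)$ be removed from the exponent in Theorem \ref{main}?

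\begin{thebibliography}{99}
\bibitem{BN} G. Binyamini, D. Novikov, Complex cellular structures, Ann. of Math. 190 (2019).
\bibitem{CCJL} S. Cai, H. Chen, J. Jin, Y. Lu, Bounds on the maximum number of limit cycles of piecewise linear Li\'enard systems I. The continuous case, arXiv:2610.10050.
\bibitem{CF} V. Carmona, F. Fern\'andez-S\'anchez, Integral characterization for Poincar\'e half-maps in planar linear systems, J. Differential Equations 305 (2021).
\bibitem{CFN} V. Carmona, F. Fern\'andez-S\'anchez, D. D. Novaes, Uniform upper bound for the number of limit cycles of planar piecewise linear differential systems with two zones separated by a straight line, Appl. Math. Lett. 137 (2023).
\bibitem{CJLL} H. Chen, J. Jin, S. Li, Y. Lu, Bounds on the maximum number of limit cycles of piecewise linear Li\'enard systems II. The discontinuous case, arXiv:2610.11916.
\bibitem{ChenLiu} L. Chen, C. Liu, The discontinuous planar piecewise linear system with two nodes has at most two limit cycles, arXiv:2506.07716.
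\bibitem{DH} P. De Maesschalck, R. Huzak, Slow divergence integrals in classical Li\'enard equations near centers, J. Dynam. Differential Equations 27 (2015).
\bibitem{dMvS} W. de Melo, S. van Strien, One-Dimensional Dynamics, Springer, 1993.
\bibitem{DPR} F. Dumortier, D. Panazzolo, R. Roussarie, More limit cycles than expected in Li\'enard equations, Proc. Amer. Math. Soc. 135 (2007).
\bibitem{Ily} Yu. Ilyashenko, Finiteness Theorems for Limit Cycles, American Mathematical Society, 1991.
\bibitem{IP} Yu. Ilyashenko, A. Panov, Some upper estimates of the number of limit cycles of planar vector fields with applications to Li\'enard equations, Mosc. Math. J. 1 (2001).
\bibitem{Kol} G. Kolutsky, One upper estimate on the number of limit cycles of even degree Li\'enard equations in the focus case, arXiv:0911.3516.
\bibitem{Law} G. F. Lawler, Conformally Invariant Processes in the Plane, American Mathematical Society, 2005.
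\bibitem{LMP} A. Lins, W. de Melo, C. C. Pugh, On Li\'enard's equation, in: Geometry and Topology, Lecture Notes in Math. 597, Springer, 1977.
\bibitem{LR} J.-M. Lion, J.-P. Rolin, Th\'eor\`eme de pr\'eparation pour les fonctions logarithmico-exponentielles, Ann. Inst. Fourier 47 (1997).
\bibitem{OAI} OpenAI, Uniform bounds for planar polynomial limit cycles, preprint, github.com/openai/math, 2026.
\bibitem{Smale} S. Smale, Mathematical problems for the next century, Math. Intelligencer 20 (1998).
\bibitem{Ton} A. Tonnelier, The McKean's caricature of the FitzHugh--Nagumo model I. The space-clamped system, SIAM J. Appl. Math. 63 (2002).
\bibitem{XuYu} Z. Xu, J. Yu, A sharp bound of crossing limit cycle for planar piecewise linear systems with a straight switching line, arXiv:2610.39490.
\end{thebibliography}
\end{document}
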